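\documentclass[final,3p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\biboptions{sort&compress}

\newtheorem{theorem}{Theorem}
\newtheorem*{counting}{Counting lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\simi}{sim}
\newcommand{\quartet}{\textsc{Breakpoint-Quartet}}
\newcommand{\phylo}{\textsc{Small-Phylogeny}}
\newcommand{\PHYLO}{\textsc{Large-Phylogeny}}
\newcommand{\cis}{\textsc{Colored-Independent-Set}}

\begin{document}

\begin{frontmatter}
\title{A short proof of the hardness of small phylogeny under the breakpoint distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kov\'a\v c proved that the small phylogeny problem in the general breakpoint model is NP-hard and
APX-hard already for four species. Most of his proof is a sequence of exchange arguments that bring
an arbitrary pair of ancestors into a normal form.

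We give a short proof that needs no normal form. The vertices and edges of two copies of a
3-edge-colored cubic graph serve directly as gene extremities. One count, valid for every pair of
ancestors, shows that the optimal score is a known offset plus the independence number of the graph.
The same count applies to the mixed model and to the large phylogeny problem.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Related species often carry the same genes in different orders, and these differences can be used to
reconstruct the genomes of their ancestors. In the \emph{small phylogeny} problem, the evolutionary tree
and the genomes at its leaves are known. We have to place genomes at the internal nodes so that the total
distance along the branches is as small as possible. Sankoff and Blanchette~\cite{sankoff} studied this
problem for the \emph{breakpoint distance}, which counts the gene adjacencies of one genome that are
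missing from the other.

The case of three leaves is called the \emph{median} problem. It is NP-hard in most models, but Tannier
et al.~\cite{tannier} solved it in polynomial time in the \emph{general} breakpoint model, where a genome
may have any number of circular chromosomes. Kov\'a\v c~\cite{kovac} showed that tractability ends there:
with four leaves, the problem is NP-hard and APX-hard. In this paper, we give a simpler proof of his theorem.

\subsection{Previous results and our contribution}

Kov\'a\v c's proof, the only one that we know of, is a reduction from maximum cut in cubic graphs.
It builds on the work of Dees~\cite{dees}, who showed that it is NP-hard to choose a perfect matching in
each of two given graphs so that the two matchings share as many edges as possible. Hardness proofs for
this matching problem were also given by Luhmann et al.~\cite{luhmann}, who apply it to a weighted
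variant of small phylogeny under the single-cut-or-join distance, and by Chimani et al.~\cite{chimani}.

These results on matchings do not settle the breakpoint problem, because an ancestor is not confined to
a given graph: it may contain any adjacency at all. Kov\'a\v c overcomes this by his Normal form lemma,
which says that on his instances each ancestor may be assumed to use only adjacencies of its two
neighboring leaves. The lemma takes seven propositions, with case analyses of alternating cycles in the
vertex and edge gadgets.

We reduce from independent set instead, and we never modify the ancestors. We distribute the score among
the gene extremities and bound it on groups of at most three extremities. Apart from the intended way of
gaining a point, there turns out to be just one other way, and it loses a point at a neighboring
extremity. This observation does the work of the whole Normal form lemma. Table~\ref{tab:compare}
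compares the two proofs.

\begin{table}[h]
\centering
\caption{The two proofs of Theorem~\ref{thm:quartet}.}\label{tab:compare}
\medskip
\begin{tabular}{lll}
 & \textsc{Kov\'a\v c}~\cite{kovac} & \textsc{This paper}\\
\noalign{\smallskip\hrule\smallskip}
\textit{source problem} & maximum cut in cubic graphs & independent set in cubic graphs\\
\textit{extremities} & vertex gadgets and ladder gadgets & vertices and edges of a colored graph\\
\textit{arbitrary ancestors} & normalized in seven propositions & bounded by one count
\end{tabular}
\end{table}

Several ingredients come from earlier work. Two families of cycles that overlap in paths on three vertices
appear in~\cite{kovac}, where the paths are called ports, and in~\cite{chimani}. Joining two copies of a
graph to complete a matching, and subdividing an edge to resolve a conflict of colors, are both used
in~\cite{kovac} for the median problem. Scoring one extremity at a time amounts to treating its partner
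as a character in the sense of Fitch~\cite{fitch}; Bryant~\cite{bryant} used such characters to obtain
lower bounds for breakpoint phylogeny. Our contribution is the reduction and its analysis.

\subsection{Road map}

Section~\ref{sec:prelim} defines the model and the problems. Section~\ref{sec:phylo} proves the theorem
and ends with some extensions. Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Genome models and the breakpoint distance}

Each of $n$ genes has two ends, called \emph{extremities}. In the \emph{general} model, a genome $\pi$ is
any perfect matching on the $2n$ extremities, and its edges are called \emph{adjacencies}. We write
$\pi(x)$ for the \emph{partner} of $x$ in $\pi$. The \emph{similarity} of two genomes is the number of
their common adjacencies. Counting each adjacency from both ends gives
\begin{equation}\label{eq:sim}
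\simi(\pi,\rho)=\tfrac12\,\bigl|\{x:\pi(x)=\rho(x)\}\bigr|.
\end{equation}
The \emph{breakpoint distance} is $n-\simi(\pi,\rho)$. Neither quantity depends on which extremities form
a gene, so any set of even size can serve as the set of extremities.

The \emph{mixed} model also allows linear chromosomes. An end $x$ of such a chromosome is left unmatched,
and we write $\pi(x)=x$. A common chromosome end adds $1/2$ to the similarity~\cite{tannier},
so~\eqref{eq:sim} holds in this model too.

\subsection{Optimization problems}

The \quartet\ problem is \phylo\ on a binary tree with four leaves. The input consists of genomes
$\pi_1,\pi_2,\pi_3,\pi_4$, and we look for ancestors $\alpha_1,\alpha_2$ that maximize the \emph{score}
\[
S(\alpha_1,\alpha_2)=\simi(\pi_1,\alpha_1)+\simi(\pi_2,\alpha_1)+\simi(\alpha_1,\alpha_2)
+\simi(\alpha_2,\pi_3)+\simi(\alpha_2,\pi_4).
\]
Equivalently, they minimize the total distance $5n-S(\alpha_1,\alpha_2)$. In \PHYLO, the binary tree is
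also to be chosen.

We write $\beta(H)$ for the maximum size of an independent set in a graph $H$. If $H$ has $N$ vertices and
maximum degree~3, then greedy selection gives $\beta(H)\ge N/4$. In \cis, we are given a cubic graph whose
edges are colored $0,1,2$ so that every vertex meets each color once, and we look for a maximum
independent set. This is a familiar problem: if edges are read as elements and vertices as triples, it is
3-dimensional matching with two occurrences of each element, which is hard to
approximate~\cite{chlebik}. For completeness, Section~\ref{sec:color} derives its NP-hardness and
APX-hardness from the following theorem, the only external result that our proof needs.

\begin{theorem}[Alimonti and Kann~\cite{alimonti}]\label{thm:ak}
Maximum independent set is NP-hard and APX-hard in cubic graphs.\footnote{It does not matter whether
``cubic'' means degree exactly~3 or at most~3. A missing edge at a vertex can be supplied by joining it
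to the degree-2 vertex of a new copy of $K_4$ with one edge subdivided. Each copy adds exactly~2 to the
independence number.}
\end{theorem}

APX-hardness is transferred by \emph{L-reductions}~\cite{py}. Such a reduction maps instances forward and
solutions back in polynomial time, so that the new optimum is at most a constant times the old one, and
the additive error of the recovered solution is at most a constant times the error of the given solution.

\section{Breakpoint phylogeny}\label{sec:phylo}

\begin{theorem}[Kov\'a\v c~\cite{kovac}]\label{thm:quartet}
In the general breakpoint model, \quartet\ is NP-hard and APX-hard.
\end{theorem}

\subsection{Overview of the proof}

Let $H$ be an instance of \cis\ with $N$ vertices; note that $N$ is even. Let $G=(V,E)$ consist of two
disjoint copies of $H$. For a vertex or edge $x$ of $G$, its \emph{twin} $x'$ is the same vertex or edge
in the other copy. Let $E_i$ be the set of edges of color $i$, so $|E_i|=N$, and let $v_i$ be the edge of
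color $i$ at vertex $v$.

The extremities are the $5N$ elements of $V\cup E$. The edges in $E_0\cup E_1$ form disjoint cycles that
cover $V$. Orient each of these cycles. Genome $\pi_1$ matches every vertex with its outgoing edge,
genome $\pi_2$ matches every vertex with its incoming edge, and both match every edge of $E_2$ with its
twin. Genomes $\pi_3$ and $\pi_4$ are defined in the same way, with colors 1 and 2 exchanged.
This completes the construction (see Fig.~\ref{fig:block}).

\begin{figure}[h]
\centering
\begin{tikzpicture}[thick,
  ve/.style={circle,draw,inner sep=0pt,minimum size=6mm},
  ed/.style={rectangle,draw,inner sep=0pt,minimum size=6mm}]
\node[ed] (e) at (0,0) {$e$};
\foreach \w/\s in {u/-1,v/1}{
  \node[ve] (w)  at (1.6*\s,0)    {$\w$};
  \node[ed] (a)  at (3.1*\s,0.7)  {$\w_1$};
  \node[ed] (aa) at (4.8*\s,0.7)  {$\w_1'$};
  \node[ed] (b)  at (3.1*\s,-0.7) {$\w_2$};
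  \node[ed] (bb) at (4.8*\s,-0.7) {$\w_2'$};
  \draw (e) to[bend left=14] (w);
  \draw[dashed] (e) to[bend right=14] (w);
  \draw (w) -- (a);
  \draw (a) -- (3.1*\s,1.5);
  \draw[dashed] (w) -- (b);
  \draw[dashed] (b) -- (3.1*\s,-1.5);
  \draw[dashed] (a) to[bend left=14] (aa);
  \draw[dashed] (a) to[bend right=14] (aa);
  \draw (b) to[bend left=14] (bb);
  \draw (b) to[bend right=14] (bb);
}
\end{tikzpicture}
\caption{The extremities near an edge $e=uv$ of color 0. Solid lines are adjacencies of $\pi_1$ and
$\pi_2$, and dashed lines are adjacencies of $\pi_3$ and $\pi_4$. The vertical lines lead to the other
endpoints of the edges $u_1,u_2,v_1,v_2$.}\label{fig:block}
\end{figure}

The idea is that every edge of color 0 occupies one of its endpoints in both ancestors. The other endpoint
$v$ earns an extra point if it can take $v_1$ in $\alpha_1$ and $v_2$ in $\alpha_2$. Two adjacent vertices
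cannot both do so, and the vertices that earn the point therefore form an independent set. The precise
statement is as follows.

\begin{counting}
For the instance constructed above:
\begin{enumerate}
\item[(i)] for every independent set $I$ of $H$, there are ancestors with
$S(\alpha_1,\alpha_2)=13N/2+|I|$;
\item[(ii)] from any ancestors $\alpha_1,\alpha_2$, we can compute in polynomial time an independent set
$I$ of $H$ with $S(\alpha_1,\alpha_2)\le 13N/2+|I|$.
\end{enumerate}
\end{counting}

The theorem follows at once. By the lemma, the optimal score is
\[
S^*=13N/2+\beta(H),
\]
which gives NP-hardness. Since $N\le4\beta(H)$, we have $S^*\le27\beta(H)$, and the set $I$ from part (ii)
satisfies $\beta(H)-|I|\le S^*-S(\alpha_1,\alpha_2)$. Thus the construction is an L-reduction, which gives
APX-hardness.

\subsection{Notation and local scores}

Fix any ancestors $\alpha_1,\alpha_2$. The \emph{local score} $s(x)$ of an extremity $x$ is the number of
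branches of the tree whose two genomes give $x$ the same partner. By~\eqref{eq:sim},
\[
2S(\alpha_1,\alpha_2)=\sum_{x\in V\cup E}s(x).
\]
Write $[P]$ for 1 if $P$ holds and for 0 otherwise. Directly from the construction,
\begin{align*}
s(v)&=[\alpha_1(v)\in\{v_0,v_1\}]+[\alpha_1(v)=\alpha_2(v)]+[\alpha_2(v)\in\{v_0,v_2\}]
  &&\text{for } v\in V,\\
s(e)&=[\alpha_1(e)\in\{u,v\}]+[\alpha_1(e)=\alpha_2(e)]+[\alpha_2(e)\in\{u,v\}]
  &&\text{for } e=uv\in E_0,\\
s(e)&=[\alpha_1(e)\in\{u,v\}]+[\alpha_1(e)=\alpha_2(e)]+2\,[\alpha_2(e)=e']
  &&\text{for } e=uv\in E_1,\\
s(e)&=2\,[\alpha_1(e)=e']+[\alpha_1(e)=\alpha_2(e)]+[\alpha_2(e)\in\{u,v\}]
  &&\text{for } e=uv\in E_2.
\end{align*}
In each of the last two lines, the three conditions cannot hold together. Hence
\emph{every local score is at most~3}.

A \emph{block} is a set $\{u,e,v\}$ with $e=uv\in E_0$, and its score is $s(u)+s(e)+s(v)$. The extremities
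are partitioned into $N$ blocks and the $2N$ edges of $E_1\cup E_2$. We will measure the score against a
baseline of 7 for each block and 3 for each of these edges, which is $13N$ in total.

\subsection{Proof of the Counting lemma}

\begin{proof}[Proof of (i)]
Let $J$ consist of both copies of $I$. For each $e\in E_0$, choose an endpoint outside $J$, making the
same choice in the two copies, and match it with $e$ in both ancestors. Match each $v\in J$ with $v_1$ in
$\alpha_1$ and with $v_2$ in $\alpha_2$. No extremity is used twice in one ancestor, since $J$ is
independent. We have treated the two copies alike, so we can complete each ancestor by matching every
remaining extremity with its twin.

If $e\in E_1$, then $\alpha_2(e)=e'$, and $\alpha_1(e)$ is either $e'$ or an endpoint of $e$. In both
cases $s(e)=3$, and the same holds for $E_2$ by symmetry. In a block $\{u,e,v\}$ with chosen endpoint $u$,
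we have $s(u)=s(e)=3$. Furthermore, $s(v)=2$ if $v\in J$; otherwise both ancestors match $v$ with $v'$,
and $s(v)=1$. Altogether, $2S(\alpha_1,\alpha_2)=13N+|J|=13N+2|I|$.
\end{proof}

\begin{proof}[Proof of (ii)]
Consider a block $\{u,e,v\}$ with score at least 8. Then $s(u)+s(v)\ge5$, so one endpoint, say $u$, has
local score 3. This means that $\alpha_1(u)=\alpha_2(u)=e$. Neither ancestor can then match $v$ with
$e=v_0$, so
\[
s(v)=[\alpha_1(v)=v_1]+[\alpha_1(v)=\alpha_2(v)]+[\alpha_2(v)=v_2].
\]
As $v_1\ne v_2$, at most two of these conditions hold. Therefore the block scores exactly 8, exactly two
of the conditions hold, and we are in one of two cases.
\begin{enumerate}
\item[(a)] $\alpha_1(v)=v_1$ and $\alpha_2(v)=v_2$. We put $v$ into a set $J$.
\item[(b)] $\alpha_1(v)=\alpha_2(v)=f$, where $f\in\{v_1,v_2\}$. Then both ancestors match $f$ with its
endpoint $v$, so $s(f)=2$, one point below the baseline. We charge the extra point of the block to $f$.
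\end{enumerate}
No edge $f$ is charged twice, because its partner $\alpha_1(f)=v$ identifies the block. So the extra points
in case (b) cancel, and
\[
2S(\alpha_1,\alpha_2)\le 13N+|J|.
\]
The set $J$ is independent in $G$. It contains at most one endpoint of each edge of color 0, since we took
at most one vertex from each block. It contains at most one endpoint of each edge of color $i\in\{1,2\}$,
since otherwise $\alpha_i$ would match that edge with both endpoints. One of the two copies of $H$
contains at least half of $J$, and we take this part as $I$.
\end{proof}

\subsection{Hardness of the source problem}\label{sec:color}

It remains to check that independent set stays hard when a 3-edge-coloring is supplied. The first step
below is the double subdivision of Poljak~\cite{poljak}.

\begin{prop}\label{p:color}
\cis\ is NP-hard and APX-hard.
\end{prop}

\begin{proof}
Let $F$ be a cubic graph. At every vertex, give the three incident edge ends distinct colors from
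$\mathbb Z_3$. An edge whose ends agree receives their color. An edge $uv$ whose ends have colors $a\ne b$
is replaced by a path $u,x,y,v$ colored $a,c,b$, where $c$ is the third color. Let $F^*$ be the resulting
properly colored graph, and let $k$ be the number of replaced edges.

An independent set of $F$ extends to $F^*$ by one inner vertex on each new path. Conversely, an
independent set of $F^*$ becomes one of $F$ after at most one deletion per path: delete its inner vertex
if it has one, and otherwise delete $u$ if present. Hence $\beta(F^*)=\beta(F)+k$.

Now take three copies of $F^*$, indexed by $i\in\mathbb Z_3$, and add $i$ to all colors in copy $i$.
On each new path, the copy $x^i$ of $x$ lacks color $b+i$ and the copy $y^j$ of $y$ lacks color $a+j$.
Join $x^i$ to $y^j$ by an edge of this color whenever $b+i=a+j$. The result $H$ is cubic and properly
colored. Every edge of $H$ joins copies of adjacent vertices of $F^*$, so the three copies of an
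independent set of $F^*$ are together independent in $H$. Conversely, an independent set of $H$ has at
least a third of its vertices in one copy. Thus $\beta(H)=3(\beta(F)+k)$, and an independent set of size
$t$ in $H$ yields one of size at least $t/3-k$ in $F$. Since $k\le|E(F)|\le6\beta(F)$, this is an
L-reduction, and Theorem~\ref{thm:ak} applies.
\end{proof}

The proof of Theorem~\ref{thm:quartet} is now complete.

\subsection{Extensions}

The same count covers the other usual forms of the problem. The statement about \PHYLO\ is given
in~\cite{kovac} without a detailed proof.

\begin{cor}
\quartet\ and \PHYLO\ for four species are NP-hard and APX-hard, in both the general and the mixed model.
This holds whether we maximize the score or minimize the total distance.
\end{cor}

\begin{proof}
The proof of (ii) never uses that $\alpha_i(x)\ne x$, so the Counting lemma holds in the mixed model.

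For \PHYLO, add $12N$ new extremities in groups of four. On a group $\{a,b,c,d\}$, let $\pi_1$ and $\pi_2$
contain $ab$ and $cd$, and let $\pi_3$ and $\pi_4$ contain $ac$ and $bd$. On the original tree, a new
extremity has local score at most 4, with equality when the ancestors copy their neighboring leaves.
The count on the old extremities is unchanged, so the lemma holds with $61N$ in place of $13N$.
On the other two trees, a new extremity scores at most 3 and an old one at most 5. Hence
$2S\le36N+25N=61N$, and (ii) holds with $I=\emptyset$. The optimum $61N/2+\beta(H)$ is $O(\beta(H))$, so we
again have an L-reduction.

Finally, passing from the score $S$ to the total distance $5n-S$ preserves additive errors, and in both
constructions $5n=O(N)=O(\beta(H))$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have proved the hardness of \quartet\ by reading an independent set directly from an arbitrary pair of
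ancestors. Two questions raised in~\cite{kovac} are not answered by our argument.
\begin{enumerate}
\item What is the best approximation ratio achievable for \phylo\ in the general model? The independent
set accounts for only a small part of the score in our instances, so the reduction excludes only ratios
close to~1.
\item Is it hard to find the best tree on four genomes when the ancestors are not required? In our
instances of \PHYLO, the best tree is known in advance.
\end{enumerate}

\end{document}
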